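# Regular black holes from collisionless collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quasi-topological gravities with an infinite tower of higher-curvature corrections, a homogeneous dust star is known to form a regular black hole and bounce inside it. We show that this evolution is nonsingular only because the star has a sharp edge: if the density vanishes continuously at the surface, the dust becomes singular before the bounce. We then replace dust by a collisionless gas and prove a general regularity theorem. Smooth, compactly supported, spherically symmetric matter on a slice without throats or past-trapped spheres evolves smoothly for all finite advanced time, at the centre and inside black holes as well as outside. There is no restriction on the mass, the density profile or the velocity distribution. Null infinity is complete, and no black hole forms below the extremal mass. Finally, we prove that smooth cold stars close to the homogeneous one form regular black holes and bounce inside the inner horizon.

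## 1 Introduction

Two kinds of result underlie our picture of gravitational collapse. Oppenheimer and Snyder found one exact solution in which a star becomes a singular black hole [1]. Penrose later showed that the singularity does not depend on the idealizations of that solution [2]. A theory that claims to remove singularities needs both kinds of result as well: an example, and a reason to believe that the example is typical.

Examples are now available. Bueno, Cano and Hennigar showed that an infinite tower of quasi-topological densities makes the spherical vacuum black holes regular in $D\geq5$ [3]. These black holes are produced by collapsing thin shells [4]. Bueno, Cano, Hennigar, Murcia and Vicente-Cano showed that they are also produced by homogeneous dust stars, which bounce inside the inner horizon [5]. Non-polynomial theories extend the construction to $D=4$ [6, 7].

Less is known about general matter, a question left open in [5]. Marginally bound inhomogeneous dust in the Hayward model avoids shell crossing if its density decreases outwards, but it does not bounce [8]. Conditions for bounded curvature have been found for static and cosmological sources, together with examples in which a divergent density makes the geometry singular [9]. Scalar collapse has been studied numerically in other effective models [10, 11]. None of these works establishes regularity for arbitrary data.

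A natural matter model for this purpose is a collisionless (Vlasov) gas. Its particles fall freely, as in dust, but they have a spread of velocities, which gives rise to pressure. In spherically symmetric general relativity, small data evolve globally [12], and a first singularity outside the trapped region can only appear at the centre [13, 14]. Andréasson and Rein proved that Vlasov stars close to the Oppenheimer-Snyder one form trapped surfaces [15].

Here we prove that in the resummed theories a collisionless gas forms no singularity at finite advanced time, however large the data. The proof uses two properties of the tower. It bounds the sectional curvature tangent to the spheres, and it gives a favourable sign to the terms in the radial curvature that are quadratic in the stress tensor. Together these bound the blueshift of every particle. We also recover the bounce of [5] as a limit of smooth solutions.

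## 2 Quasi-topological gravities

Consider the Lagrangian $R+\sum_{i\geq2}\alpha_i\mathcal Z_i$, where $\mathcal Z_i$ is a quasi-topological density of order $i$, with minimally coupled matter. In spherical symmetry the couplings enter only through the characteristic function [3, 5]

$$h(\psi)=\psi+\sum_{i\geq 2}\frac{D-2i}{D-2}\,\alpha_i\psi^i .$$

Solutions are understood to lie on the branch $h'>0$ that contains $\psi=0$. We assume that $h$ maps a finite interval $[0,\psi_*)$ onto $[0,\infty)$, and that its smooth inverse $H$ satisfies

$$H'>0,\qquad H''\leq0,\qquad \sup_{x\geq0}x^2|H''(x)|<\infty .\tag{1}$$

It follows that $H'\leq1$ and $xH'\leq H\leq\min(x,\psi_*)$.

Boundedness of $H$, $xH'$ and $x^2H''$ is the condition given in [9] for the vacuum black holes to have bounded curvature. Our only further assumption is concavity, which holds whenever $(D-2i)\alpha_i\geq0$ for all $i$. Examples are

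$$H(x)=\frac{x}{(1+\alpha^kx^k)^{1/k}},\qquad k=1,2,\dots\tag{2}$$

The cases $k=1$ and $k=D/2$ are the Hayward and modified Hayward theories of [5]. We use only the spherically reduced equations, so the results also hold for the $D=4$ theories of [6] that satisfy (1). We set $n=D-2$ and choose units with $8\pi G_{\rm N}=n$.

### 2.1 Spherically symmetric field equations

Write $ds^2=\gamma+r^2d\Omega_{(n)}^2$, with $\gamma$ a two-dimensional Lorentzian metric. Define $f$, $\psi$, $x$ and the mass function $m$ by

$$f=(\nabla r)^2=1-r^2\psi,\qquad \psi=H(x),\qquad x=\frac{2m}{r^{D-1}} .$$

We regard $f$ as a function of $(r,m)$ and denote its partial derivatives by subscripts. Then

$$f_m=-2r^{1-n}H',\qquad f_r=r\,[(D-1)xH'-2H],\qquad |f_r|\leq(D-1)\,rH .\tag{3}$$

In a radial orthonormal frame $(e_0,e_1)$, let $\rho$ be the energy density, $j$ the outward energy flux, and $p$, $q$ the radial and tangential pressures. The combinations $Z=\rho-p$ and $\rho p-j^2$ do not depend on the frame. With $S_{\mu\nu}=T_{\mu\nu}+Z\gamma_{\mu\nu}$, the field equations of [4, 5] take the covariant form

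$$\nabla_\mu\nabla_\nu r=\tfrac12f_r\gamma_{\mu\nu}-rH'S_{\mu\nu},\qquad \nabla_\mu m=r^nS_{\mu\nu}\nabla^\nu r .\tag{4}$$

The second equation follows from the first. The angular equations follow from the Bianchi identity and the conservation law $\nabla^\mu(r^nT_{\mu\nu})=nr^{n-1}q\nabla_\nu r$.

We will need the Gauss curvature $\mathcal K$ of $\gamma$. The Ricci identity and (4) give

$$\mathcal K\,\nabla_\nu r=\nabla^\mu(\nabla_\mu\nabla_\nu r-\gamma_{\mu\nu}\Box r)=-\nabla^\mu\left(\tfrac12f_r\gamma_{\mu\nu}+rH'T_{\mu\nu}\right).$$

Using the conservation law and $T_\mu{}^\lambda S_{\lambda\nu}=(\rho p-j^2)\gamma_{\mu\nu}$, we find

$$\begin{aligned}\mathcal K={}&H+\tfrac12(D-1)(D-4)xH'+\tfrac12(D-1)^2x^2H''\\&-H'\,[(n-1)Z+nq]-H''\,[(D-1)xZ+2(\rho p-j^2)] .\end{aligned}\tag{5}$$

The $D$-dimensional Riemann tensor is built from $\mathcal K$, $\psi$ and $r^{-1}\nabla_\mu\nabla_\nu r$. It is therefore bounded wherever $x\geq0$ and the stress tensor is bounded.

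### 2.2 Collisionless matter and initial data

A collisionless gas of unit-mass particles is described by a function $F\geq0$ on the mass shell that is constant along geodesics. We always take its momentum support to be locally bounded. Let $\pi\in\mathbb R^{D-1}$ be the spatial momentum in an orthonormal frame, with radial part $w$ and tangential part $\pi_\perp$, and let $E=\sqrt{1+|\pi|^2}$. The angular momentum $L=r|\pi_\perp|$ is conserved, and

$$(\rho,\ j,\ p,\ nq)=\int F\,\big(E^2,\ Ew,\ w^2,\ |\pi_\perp|^2\big)\,\frac{d^{D-1}\pi}{E}.$$

By the Cauchy-Schwarz inequality and $E^2=1+w^2+|\pi_\perp|^2$,

$$\rho\geq p\geq0,\qquad \rho p\geq j^2,\qquad q\leq c_0Z,\tag{6}$$

with $c_0=1/n$. Dust also satisfies (6). So does, for some $c_0$, any perfect fluid whose pressure-to-density ratio lies in a compact subset of $[0,1)$.

Smooth initial data are given on $\Sigma\simeq\mathbb R^{D-1}$, with metric $d\chi^2+r(\chi)^2d\Omega_{(n)}^2$, where $0\leq\chi<\infty$ and $r\to\infty$. Let $e_0$ be the unit normal, $U=e_0r$, $\Gamma=e_1r$, and let $K$ be the radial extrinsic curvature. Then $f=\Gamma^2-U^2$, and the constraints contained in (4) are

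$$\partial_rm=r^n\left(\rho+\frac{jU}{\Gamma}\right),\qquad K=\partial_rU-\frac{rH'j}{\Gamma}.\tag{7}$$

We call the data *admissible* if

$$\Gamma>0,\qquad \Gamma>U .\tag{8}$$

This excludes throats and past-trapped spheres, including marginal ones. It holds in particular if $f>0$ on $\Sigma$. Wherever $m<0$ we would have $\Gamma>|U|$ and hence $\partial_rm\geq0$. Since $m(0)=0$, it follows that $m\geq0$.

### 2.3 Local evolution

We now show that smooth, compactly supported data evolve for a time that depends only on $\sup F$ and on the size of the support. The method follows Rein and Rendall [12], with a slicing that passes through horizons.

**Choice of slicing.** Let $U_0(r)$ and $\psi_0(r)$ be the initial values. We impose

$$U=r\sigma,\qquad \sigma=\frac{U_0}{r}-\Lambda(r)(\psi-\psi_0)^2,\qquad \Gamma=\sqrt{f+U^2},\tag{9}$$

so that $U$ and $\Gamma$ are given functions of $(r,m)$.

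The smooth even function $\Lambda\geq0$ can be chosen so that (8) holds for every $\psi\leq\psi_*$. Indeed, (8) says that either $f>0$ or $U<-\sqrt{-f}$. This is an open condition, preserved when $U$ decreases. It therefore holds for $\psi$ near $\psi_0$, locally uniformly in $r$ and whatever $\Lambda$ is. For the remaining values of $\psi$, a large $\Lambda$ gives $\sigma<-\sqrt{\psi_*}$, which suffices.

Any smooth solution in which $r$ strictly decreases along ingoing light rays can be put in this gauge. One boosts the frame until $(e_0-e_1)r=U-\Gamma$, and takes the integral curves of $e_1$ as slices. With $t$ the proper time at the centre,

$$\gamma=-N^2dt^2+\Gamma^{-2}(dr-NUdt)^2,\qquad e_0=N^{-1}\partial_t+U\partial_r,\qquad e_1=\Gamma\partial_r .$$

Given $F$ on a slice, (7) determines $m$ and $K$. The $00$ component of (4) determines the acceleration $A=\Gamma\partial_r\ln N$:

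$$\Gamma A=UU_r-r^n(pU+j\Gamma)U_m+\tfrac12f_r+rH'p .\tag{10}$$

In Cartesian coordinates $y=r\hat y$, the geodesic equations are

$$\begin{aligned}\frac{dy}{dt}&=N\left[\sigma y+\frac{\pi+\kappa\,(y\cdot\pi)\,y}{E}\right],\\ \frac{d\pi}{dt}&=N\left[-\sigma\pi-AE\hat y-(K-\sigma)w\hat y+\frac{\kappa}{E}\big(|\pi|^2y-(y\cdot\pi)\pi\big)\right],\end{aligned}\tag{11}$$

where $\kappa=(\Gamma-1)/r^2=(\sigma^2-\psi)/(1+\Gamma)$. Denote this vector field by $\mathcal V[F]$. The problem reduces to

$$\partial_tF+\mathcal V[F]\cdot\nabla_{y,\pi}F=0 .\tag{12}$$

**Short-time solutions.** Fix a compact set of $(y,\pi)$ containing the supports, and let $\|\cdot\|_k$ be the $C^k$ norm on it. Extend $\rho,p$ evenly and $j$ oddly to $r<0$. The first equation in (7) becomes

$$x(r)=2\int_0^1s^n\left(\rho+jU/\Gamma\right)(sr)\,ds .$$

Continue $H$ to $x<0$ as a smooth negative function with $H$ and $H'$ bounded. Then $U/\Gamma$ is $r$ times a smooth function that is bounded and Lipschitz in $x$, so this is a Volterra equation with a bounded kernel. It has a unique smooth even solution, which is nonnegative by the argument below (8). Gronwall's inequality bounds $x$, its derivatives, and the difference of two solutions.

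Since $r^nU_m=2\partial_x\sigma$, both $A$ and $K$ are smooth functions of $(r,x,\rho,j,p)$. Moreover $A$ is odd, while $K-\sigma$ is even and vanishes at $r=0$. Taylor expansion at the origin then bounds the $C^k$ norms of $A\hat y$ and $(K-\sigma)\hat y\otimes\hat y$ by those of $A$ and $K-\sigma$. With constants depending on the sup norms of $F$ and $\tilde F$, we obtain

$$\begin{gathered}\|\mathcal V[F]\|_0\leq C,\qquad \|\mathcal V[F]-\mathcal V[\tilde F]\|_0\leq C\|F-\tilde F\|_0,\\ \|\mathcal V[F]\|_k\leq C(\|F\|_{k-1})\,(1+\|F\|_k).\end{gathered}\tag{13}$$

Now iterate, transporting the initial datum along $\mathcal V[F_i]$ to define $F_{i+1}$. The sup norm is preserved. By the first bound, the supports stay within unit distance of the initial one for a time $t_*$ that depends only on $\sup F$ and the size of that support.

By the third bound, $\|F_i\|_1$ is uniformly bounded on a possibly shorter interval. The inequalities for the higher norms are linear in the top norm, so these are bounded on the same interval. The second bound gives convergence in $C^0$, and hence in every $C^k$. We obtain a smooth solution, which can be continued up to $t_*$ as long as $\|F\|_1$ stays bounded.

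**The remaining field equations.** Let $\mathcal E=e_0m+r^n(pU+j\Gamma)$. From (7), (10) and $\Gamma^2-U^2=f$,

$$\begin{aligned}e_0U&=A\Gamma-\tfrac12f_r-rH'p+U_m\mathcal E,& e_1U&=K\Gamma+rH'j,\\ e_0\Gamma&=AU+rH'j+\Gamma_m\mathcal E,& e_1\Gamma&=KU+\tfrac12f_r-rH'\rho .\end{aligned}\tag{14}$$

Acting on $t$ and $r$ shows that $[e_0,e_1]=Ae_0-(K-\Gamma_m\mathcal E/\Gamma)e_1$. The energy and momentum moments of (12) are

$$\begin{aligned}e_0(r^n\rho)+e_1(r^nj)&=-r^n[K(\rho+p)+2Aj]-nr^{n-1}Uq,\\ e_0(r^nj)+e_1(r^np)&=-r^n[A(\rho+p)+2Kj]+nr^{n-1}\Gamma q .\end{aligned}$$

Apply the commutator to $m$ and substitute these relations. All terms without $\mathcal E$ cancel, leaving

$$\partial_r(N\mathcal E)=r^nj\,(U/\Gamma)_m\,N\mathcal E .$$

The coefficient equals $2j\,\partial_x(\sigma/\Gamma)$ and is bounded. Since $\mathcal E$ vanishes at the centre, it vanishes everywhere. Thus $K$ is the true radial extrinsic curvature, and (14) are the components of (4).

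**Time of existence.** Before $t_*$, the stress tensor and $N^{\pm1}$ are bounded. So are the connection coefficients $A,K,\sigma,\kappa r$ of the Cartesian orthonormal frame and, by Section 2.1, the Riemann tensor.

The derivative of a solution of (11) with respect to its initial point is related by bounded linear maps to a Jacobi field and its covariant derivative. These obey a linear equation with bounded coefficients. Hence $\|F\|_1$ stays bounded, and the solution exists for the whole time $t_*$.

**Uniqueness.** At radius $r$, the field $\mathcal V[F]$ involves $F$ only at radii $\leq r$, so (13) holds on any ball. Suppose two smooth solutions agree at time $t_1$ on a moving ball $r\leq r_b(t)$. Suppose also that, at this time, every boundary momentum in either support has $dr/dt>dr_b/dt$.

By continuity, for a short time both solutions vanish at all boundary momenta that are not leaving the ball. Integrating

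$$(\partial_t+\mathcal V[F]\cdot\nabla)(F-\tilde F)=(\mathcal V[\tilde F]-\mathcal V[F])\cdot\nabla\tilde F$$

along characteristics and applying Gronwall's inequality gives $F=\tilde F$ in the ball for that time. The hypothesis always holds if $r_b$ is the inner of the two solutions' ingoing light rays. This gives uniqueness in domains of dependence.

## 3 Collisionless collapse

We first explain why dust cannot give a general regularity result. We then bound the geometry for any matter obeying (6), apply the bound to the collisionless gas, and return to the bounce.

### 3.1 Dust

Release a smooth dust star from rest, with a density that is positive just inside $r=R_0$ and zero for $r\geq R_0$. Label the shells by their initial radius $\xi$. For dust, $S_{\mu\nu}$ annihilates the velocity. Hence (4) gives $m=m(\xi)$ and, for the shell radius $R(\tau,\xi)$,

$$\ddot R=-\tfrac12f_r(R,m),\qquad \rho=\frac{m'(\xi)}{R^n\,\partial_\xi R}.$$

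The surface follows the same vacuum geodesic as in [5]. Suppose that it falls and bounces at proper time $\tau_b$.

Since $m'(R_0)=0$, the function $J=\partial_\xi R(\tau,R_0)$ satisfies $\ddot J=-\frac12f_{rr}J$ with $J(0)=1$. The surface velocity $\dot R$ is an independent solution of this equation, with zeros at $0$ and $\tau_b$. By Sturm's separation theorem, $J$ changes sign between them.

Then $\partial_\xi R$ also changes sign for slightly smaller $\xi$, where $m'>0$. At its first zero, the density and the curvature component $\Box r/r=f_r/r-H'\rho$ diverge. So no such star remains smooth until its bounce, however close it is to being homogeneous. Similar obstructions are known for charged dust and in loop quantum gravity models [17, 18].

### 3.2 General considerations

Introduce null coordinates by $\gamma=-e^\omega du\,dv$, with $v=-u=\chi$ on $\Sigma$ and $u=v$ at the centre. They extend smoothly to the timelike plane through the centre, where reflection exchanges $u$ and $v$. The future Cauchy development occupies part of the wedge

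$$\mathcal W=\{|u|\leq v\}.$$

The domain of dependence of the ball $\chi\leq v_0$ is the part lying in the compact triangle $\Delta=\{|u|\leq v\leq v_0\}$. In the Oppenheimer-Snyder solution of general relativity, the singularity cuts off every sufficiently large triangle. Our aim is to exclude this.

Let $\nu=-\partial_ur$ and $\lambda=\partial_vr$, so that $f=4e^{-\omega}\nu\lambda$. Equations (4) and the definition of $\mathcal K$ give

$$\partial_u(e^{-\omega}\nu)=rH'e^{-\omega}T_{uu},\tag{15}$$

$$\partial_u\lambda=-\partial_v\nu=\tfrac14e^\omega(rH'Z-f_r),\tag{16}$$

$$\partial_vm=r^n\big(2e^{-\omega}\nu T_{vv}+\tfrac12\lambda Z\big),\qquad -\partial_um=r^n\big(2e^{-\omega}\lambda T_{uu}+\tfrac12\nu Z\big),\tag{17}$$

$$\partial_u\partial_v\omega=\tfrac12e^\omega\mathcal K .\tag{18}$$

On $\Sigma$ we have $\omega=0$, $\partial_u\omega=\partial_v\omega=K$ and $2\nu=\Gamma-U$. At the centre, $\nu=\lambda=\frac12e^{\omega/2}$ and $\partial_u\omega=\partial_v\omega$. Ingoing rays start on $\Sigma$, and outgoing rays start on $\Sigma$ or at the centre.

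**Theorem 1 (bounded blueshift).** *Consider a smooth solution with admissible data and any matter obeying (6). Let it be defined on a subset of $\Delta$ that contains the past of each of its points. Then*

$$C^{-1}\leq e^\omega\leq C,\qquad C^{-1}\leq\nu\leq C,$$

*and along every future-directed causal geodesic $\dot u+\dot v$ is at most $C$ times its value on $\Sigma$. The constant depends only on the theory, $c_0$, $v_0$, and upper bounds for $|K|$, $|U|/r$ and $(\Gamma-U)^{-1}$ on the initial ball.*

We prove this in five steps, writing $C$ for any such constant. The radius of the initial ball is one of them, because $\Gamma\leq\sqrt{1+U^2}\leq1+Cr$ on $\Sigma$.

**Upper bounds.** By (6), $T_{uu},T_{vv}\geq0$. Thus (15) gives $\nu>0$ and $e^\omega\leq C\nu$, and in particular $r\leq C$. Wherever $m<0$ we would have $f>1$, so $\lambda>0$ and $\partial_vm\geq0$. Hence $m\geq0$ everywhere.

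It follows that $0\leq\psi<\psi_*$, so $|f|\leq C$ and $|f_r|\leq C$. Therefore $|\lambda|=|f|e^\omega/(4\nu)\leq C$, which bounds $\nu$ at the centre. Equation (16) gives $\partial_v\nu\leq C\nu$. Integrating along outgoing rays, we get $\nu\leq C$ and so $e^\omega\leq C$.

**The integral of $H'Z$.** We claim that along every ingoing or outgoing ray, respectively,

$$\int e^\omega H'Z\,du\leq C,\qquad \int e^\omega H'Z\,dv\leq C .\tag{19}$$

Let $r_c=(2\psi_*)^{-1/2}$. Integrating (16) bounds both integrals with an extra factor of $r$ in the integrand. This settles the region $r\geq r_c$.

For $r\leq r_c$ we have $f\geq\frac12$, whatever the value of $m$. So $\lambda>0$ there, and each ray meets this region in a single segment on which $r$ is monotonic. On it, (17) gives $dm/dr\geq\frac12r^nZ$, or $Z\leq r\,dx/dr+(D-1)x$. Using $xH'\leq H$,

$$H'Z\leq\frac{d(r\psi)}{dr}+n\psi,\qquad\text{so}\qquad\int H'Z\,|dr|\leq(D-1)\psi_*r_c .$$

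Finally, $e^\omega du=(4\lambda/f)|dr|$ and $e^\omega dv=(4\nu/f)dr$ are both at most $C|dr|$. This proves (19).

**Lower bounds.** The last term of (5) is nonnegative, by (6) and the concavity of $H$. The first line of (5) is bounded. Hence

$$\mathcal K\geq-C-CH'Z .$$

Integrating (18) along ingoing rays and using (19) bounds $\partial_v\omega$ from below. This also bounds $\partial_u\omega$ from below at the centre. Integrating (18) along outgoing rays, we conclude that everywhere

$$\partial_u\omega\geq-C,\qquad\partial_v\omega\geq-C .\tag{20}$$

One more integration gives $e^\omega\geq C^{-1}$, and then $\nu\geq C^{-1}$.

**Behaviour near the centre.** We next show that

$$\nu-\lambda\leq Cr .\tag{21}$$

This is immediate for $r\geq r_c$. For $r\leq r_c$ set $W=e^\omega/(4\nu^2)$, so that $\nu-\lambda=\nu(1-fW)$. The outgoing ray through such a point has stayed in $r\leq r_c$, where $\lambda=fe^\omega/(4\nu)\geq C^{-1}$. By (20) and $\partial_v\nu\leq C\nu$, we have $d\ln W/dr\geq-C$ along it.

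If the ray starts at the centre, $W=1$ initially. If it starts on $\Sigma$, then initially $W=(\Gamma-U)^{-2}\geq e^{-2|U|}\geq e^{-Cr}$. In both cases $W\geq e^{-Cr}$ along the ray. Together with $f\geq1-\psi_*r^2$, this gives (21).

**Geodesics.** A causal geodesic of angular momentum $L$ satisfies $L^2/r^2\leq e^\omega\dot u\dot v$ and

$$\ddot u=-\partial_u\omega\,\dot u^2-\frac{2\lambda L^2}{e^\omega r^3},\qquad \ddot v=-\partial_v\omega\,\dot v^2+\frac{2\nu L^2}{e^\omega r^3}.$$

Each centrifugal term is singular at the centre, but (21) bounds their sum from above by $C\dot u\dot v$. With (20),

$$\ddot u+\ddot v\leq C(\dot u+\dot v)^2 .$$

Thus $\ln(\dot u+\dot v)-C(u+v)$ does not increase. This includes radial geodesics through the centre, where $u+v$ is smooth. Since $0\leq u+v\leq2v_0$, Theorem 1 follows.

### 3.3 Global regularity

For dust, bounded velocities do not prevent an infinite density. For a collisionless gas they do, because $F$ is constant along trajectories. This leads to the main result.

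**Theorem 2 (global regularity).** *Assume (1). Every admissible initial data set with smooth, compactly supported $F$ has a unique smooth spherically symmetric development on the whole of $\mathcal W$. In particular, the density, the pressures and the curvature are bounded on each region $v\leq v_0$.*

Fix $v_0$. In the slicing (9), let $r_b(t)$ be the ingoing light ray from $\chi=v_0$, so that $dr_b/dt=-N(\Gamma-U)$. Suppose the solution has been constructed for $t\leq t_1$ and $r\leq r_b(t)$. Theorem 1 applies in this region.

The frame of the slicing satisfies $e_0-e_1=(\Gamma-U)\nu^{-1}\partial_u$. Here $\Gamma-U$ is a continuous positive function on the compact set $[0,r_b(0)]\times[0,\psi_*]$ of values of $(r,\psi)$. This frame therefore differs by a bounded boost from the one adapted to $(u,v)$. Hence all particles in the region have $|\pi|\leq\Pi$, with $\Pi$ independent of $t_1$.

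At time $t_1$, multiply $F$ by a fixed smooth, spherically symmetric, compactly supported cutoff. Take it to have values in $[0,1]$ and to equal one for $r\leq r_b(0)$, $|\pi|\leq\Pi$. This changes nothing inside the light cone. Section 2.3 continues the solution for a further time $t_*$, independent of $t_1$. The two pieces join smoothly inside the cone, where (12) determines all time derivatives from the data.

The momentum bound also bounds $A$ through (10), so $N\geq C^{-1}$ and $dr_b/dt\leq-C^{-1}$, with constants now depending on the full data. After finitely many steps the light ray reaches the centre. The solution then covers the closed triangle $\Delta$.

Any other smooth solution on $\Delta$ has $\nu>0$ by (15). It can therefore be put in the gauge (9), and agrees with ours by Section 2.3. Letting $v_0\to\infty$ proves Theorem 2.

The resulting spacetime is the maximal future Cauchy development. A point of any larger one would lie in the domain of dependence of some initial ball, and each such domain is already complete.

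### 3.4 Null infinity and the mass gap

Assume now that the data are asymptotically flat, with $U\to0$ and total mass $M$. In ingoing coordinates,

$$\gamma=-Q^2f\,dV^2+2Q\,dV\,dr .$$

We choose the advanced time $V(v)$ so that $Q=1$ on $\Sigma$. Then $dV/dv=(\Gamma-U)^{-1}|_\Sigma\to1$. With $X=T_{uu}/\nu^2$, equations (15)–(17) become

$$\partial_r\ln Q=rH'X,\qquad\partial_rm=\tfrac12r^n(fX+Z),\qquad\partial_r(Qf)=Q(f_r-rH'Z).\tag{22}$$

Let $r_+$ be the largest zero of $f(r,M)$ and fix $r_1>r_+$. If there is no zero, take $r_1=0$. Follow an ingoing ray that starts in the distant vacuum region. The mass does not increase along it while $f>0$, so $m\leq M$ and $f\geq f(r,M)>0$ down to $r_1$. Its starting radius $r_\Sigma$ enters only through the first term of the following bound, obtained from (3) and (22):

$$\ln(Qf)\geq\ln f(r_\Sigma,M)-(D-1)\int_{r_1}^\infty\frac{r\,H(2M/r^{D-1})}{f(r,M)}\,dr .$$

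The integral converges because $H\leq\min(x,\psi_*)$. Hence $Q\geq Qf\geq c>0$ for $r\geq r_1$ and all large $V$.

Outgoing rays obey $dr/dV=Qf/2$, so every outgoing ray in this region escapes to infinity. The affine length $\int Q\,dr$ of ingoing rays, measured from a fixed outgoing cone down to $r_1$, diverges as $V\to\infty$. Future null infinity is therefore complete in the sense of Christodoulou [19]. Weak cosmic censorship holds for all these data, with no genericity assumption.

If $M$ is below the extremal mass $M_{\rm cr}$, then $f(r,M)$ has no zero and $r_1=0$. Every outgoing ray escapes, and no black hole forms.

### 3.5 Cold stars and the bounce

It remains to show that smooth stars do form regular black holes and bounce. We compare with a homogeneous interior, as was done for collapse in [15, 16].

Take a homogeneous dust star at rest, with density $\rho_0$, radius $R_0>r_+$ and mass $M$. Its interior is a closed FLRW universe cut at comoving radius $\eta=\eta_0$. Its surface $R(\tau)=a(\tau)\eta_0$ is a vacuum geodesic with [5]

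$$\dot R^2+f(R,M)=\mathsf E^2,\qquad \mathsf E=\sqrt{1-\eta_0^2},\qquad \frac{dV}{d\tau}=\frac1{\mathsf E-\dot R}.$$

Set $V=0$ at $r=R_0$ on $\Sigma$. Fix any $\tau_1$ such that $\dot R<\mathsf E$ on $[0,\tau_1]$. The bounce, where $\dot R=0$, occurs at finite advanced time, so $\tau_1$ can be taken beyond it.

For the kinetic star, take $U=K=0$ and any smooth $F_\epsilon\geq0$ with the following properties:

- It is even in $\pi$, and vanishes for $|\pi|\geq\epsilon$ and for $r\geq R_0+\epsilon$.
- Its energy density is at most $\rho_0$.
- For $r\leq R_0$ it is a function $\Phi_\epsilon(|\pi|^2)$ with energy density exactly $\rho_0$.

For small $\epsilon$ these data are admissible, with mass $M+O(\epsilon)$. Inside $R_0$ they coincide with the data of the closed FLRW solution

$$F=\Phi_\epsilon\!\left(\frac{a^2|\pi|^2}{a(0)^2}\right),\qquad\frac{\ddot a}{a}=H-(\rho+p)H',\qquad x=\frac{2\rho}{D-1}.$$

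On $[0,\tau_1]$, its $a$ and $\dot a$ differ from those of dust by $O(\epsilon^2)$.

**Theorem 3 (bounce).** *There is a constant $\beta\geq1$ such that, for all small $\epsilon$, the development of $F_\epsilon$ contains the region*

$$0\leq\tau\leq\tau_1,\qquad \eta\leq\eta_0-\delta(\tau),\qquad \delta(\tau)=\epsilon e^{\beta\tau},$$

*of this FLRW solution. Over the corresponding range of $V$, every particle outside this region has $(r,\dot r)=(R,\dot R)+O(\delta)$, compared at equal advanced time. Beyond the particles, the metric is exactly the static vacuum solution of mass $M+O(\epsilon)$.*

Call the FLRW region the core, its boundary $\mathcal B$, and the matter outside it the layer. In the proof, constants are independent of $\beta$ and $\epsilon$, and $\epsilon$ is taken small after $\beta$ is fixed. Suppose that the solution contains the core up to some $\tau_*\leq\tau_1$, as it does for $\tau_*=0$. We estimate the layer up to the advanced time of $\mathcal B(\tau_*)$, regarding $\delta$ as a function of $V$ along $\mathcal B$.

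**The layer is light.** Relative to comoving observers, core particles have speed $O(\epsilon)$, while $\mathcal B$ moves inwards with speed at least $\beta\delta/C$. For large $\beta$, particles can therefore leave the core but cannot enter its interior. The FLRW particle current is comoving, so the number of particles that have been in the layer by time $V$ is at most $C\delta(V)$.

For a particle with proper time $s$, define

$$\mu=\sqrt{1+L^2/r^2},\qquad z=\frac{Q}{\mu}\frac{dV}{ds},\qquad \zeta=\frac1\mu\frac{dr}{ds}=\frac12\left(fz-\frac1z\right).$$

The last equality is the mass-shell condition, and $L=O(\epsilon)$. Assume, as a bootstrap hypothesis, that all layer particles have $(r,z)$ within a small fixed distance of $(R,(\mathsf E-\dot R)^{-1})$.

The particle number per unit $r$ on an ingoing ray is proportional to $r^n\int F\mu z\,d^{D-1}\pi/E$. The quantities $X$ and $Z$ are the corresponding moments of $\mu^2z^2$ and $\mu^2$. So $\int(X+Z)\,dr\leq C\delta$ across the layer, and (22) gives

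$$m=M+O(\delta),\qquad Q=1+O(\delta).$$

Also $\partial\zeta/\partial z$ is close to $\mathsf E(\mathsf E-\dot R)>0$, so we may use $\zeta$ in place of $z$.

Let $P$ be the particle's momentum projected on the two-dimensional space. From (4),

$$\frac{d^2r}{ds^2}=-\tfrac12\mu^2f_r-rH'S(P,P)+\frac{fL^2}{r^3}.$$

Write the equation of the dust surface $Y=(R,\dot R)$ as $dY/dV=\mathbf G(Y)$, with $\mathbf G$ smooth. Each layer particle then obeys

$$\frac{d}{dV}(r,\zeta)=\mathbf G(r,\zeta)+O(\delta)-(0,\Theta),\qquad\Theta\,dV=\frac{rH'}{\mu}S(P,P)\,ds .\tag{23}$$

**Crossings have a small effect.** In terms of the two-dimensional wedge product,

$$S(P,P)=\int F\,(P\wedge P')^2\,\frac{d^{D-1}\pi'}{E'},\qquad |P\wedge P'|=\frac{\mu\mu'}2\left|\frac z{z'}-\frac{z'}z\right|\leq C|\zeta-\zeta'| .$$

In particular $\Theta\geq0$, so $d\zeta/dV\leq C$. Since $\zeta$ is bounded, its total variation along each trajectory in the layer is at most $C$.

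We now count interactions, in the spirit of Glimm [20]. At a given point, $dr/dV=\frac12Q(f-z^{-2})$ increases with $\zeta$. The direction in which two particles cross in radius is therefore the sign of $\zeta-\zeta'$, and this difference must vanish between any two of their transversal crossings. By the bound on the total variation, the sum of $|\zeta-\zeta'|$ over all their crossings is at most $C$.

The rate at which particles cross the sphere carried by a given particle, per unit proper time and solid angle, is $r^nF|P\wedge P'|\,d^{D-1}\pi'/E'$. Hence $\int r^nS(P,P)\,ds$ is the sum of $|P\wedge P'|$ over crossings, integrated over the other particles. Their number is at most $C\delta$, so

$$\int\Theta\,dV\leq C\delta .\tag{24}$$

**Closing the argument.** Along $\mathcal B$ we have $dV/d\tau=(\mathsf E-\dot R)^{-1}+O(\delta+\dot\delta)$. Its advanced time thus differs by $O(\delta)$ from that of the dust surface at the same $\tau$. Every particle therefore enters the layer, through $\mathcal B$ or on $\Sigma$, with $(r,\zeta)=Y(V)+O(\delta)$. Equations (23) and (24) and Gronwall's inequality give

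$$|(r,\zeta)-Y(V)|\leq C\delta(V).$$

For small $\epsilon$ this improves the bootstrap hypothesis, which consequently holds throughout.

At $\mathcal B(\tau_*)$, every momentum in the support of $F$ now has comoving speed at most $C\delta$. Fix $\beta$ so large that $\mathcal B$ recedes faster than this. The FLRW ball at $\tau_*$ satisfies (8), because $\dot R<\mathsf E$. We can thus use it as the initial slice in the uniqueness statement of Section 2.3, which extends the core beyond $\tau_*$.

The set of allowed $\tau_*$ is also closed. Indeed, $V$ is bounded on the core, which therefore lies in a compact triangle where the solution is smooth by Theorem 2. Hence the core extends to $\tau_1$. Beyond the particles, (22) gives $Q=1$ and constant $m$. This proves Theorem 3.

### 3.6 Hayward exterior in $D=5$

Take $k=1$ in (2), so that $f=1-2Mr^2/(r^4+2M\alpha)$ and $M_{\rm cr}=2\alpha$. For $M>2\alpha$, the horizons and the turning point of the dust surface are [5]

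$$r_\pm^2=M\pm\sqrt{M^2-2M\alpha},\qquad R_{\rm min}=\frac{\sqrt{2M\alpha}}{R_0}<r_- .$$

The condition $\dot R<\mathsf E$ holds until the re-expanding surface returns to $r_-$. By Theorem 3, a sufficiently cold smooth star falls through both horizons, contracts to radius $R_{\rm min}+O(\epsilon)$, and expands again. The theorem follows it to any prescribed radius below $r_-$.

Once the star is inside the outer horizon it cannot cross it again, since that horizon is an outgoing null ray of the vacuum region. From then on, the exterior is exactly a Hayward black hole of mass $M+O(\epsilon)$.

Black holes thus form from smooth untrapped data with masses arbitrarily close to $2\alpha$. By Section 3.4 they never form below it, so the mass gap is sharp.

## 4 Conclusions

The nonsingular collapse found in [5] extends from homogeneous dust to arbitrary smooth, compactly supported, spherical distributions of collisionless matter. For all admissible data in the theories satisfying (1), the solution is smooth at every finite advanced time. The resummation controls the centre and the blueshift, and the spread of velocities removes the shell crossings that the resummation alone does not. Cold stars reproduce the black hole and the bounce of the dust model, although smoothing the edge of the dust star itself makes it singular.

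The bounds depend on $v_0$, so they say nothing about the Cauchy horizon at $v=\infty$. We have not shown that a generic star emerges into another universe, or that the spacetime has a geodesically complete extension. Those questions involve mass inflation, which is being studied in these theories with shell models [21, 22]. Theorem 2 shows that, for collisionless matter, any singularity is confined to that boundary.

Two extensions seem natural. Theorem 1 already covers fluids with pressure, where a global theory would have to allow for shocks. It would also be useful to know whether the concavity of $H$ is necessary. Without it the quadratic term in (5) can change sign, and this may distinguish between theories whose vacuum black holes are equally regular.
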